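\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem*{quest}{Question}

\numberwithin{equation}{section}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\cerc}{{\mathbb S}}
\newcommand{\Cl}{{\mathbb C}l}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Spin}{\operatorname{Spin}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The sharp Vafa--Witten bound on the sphere]{An elementary proof of the
sharp Vafa--Witten bound on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M. Herzlich's theorem that enlarging the round metric
of the sphere strictly decreases the first eigenvalue of the Dirac operator.
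One argument covers all dimensions and the equality case. It rests on an
integration by parts and the intermediate value theorem, and it uses neither an
index theorem nor unique continuation.
\end{abstract}

\maketitle

\section{Introduction}

C. Vafa and E. Witten \cite{vw} introduced a way of bounding Dirac eigenvalues
from above: one compares several copies of the Dirac operator with a
perturbation that has a kernel for topological reasons. H. Baum \cite{baum}
derived explicit bounds in this way from maps to even-dimensional spheres, and
M. Herzlich \cite{herzlich} then found the optimal statement on the sphere
itself. This note gives a simpler proof of his result. Throughout, $b$ is the
metric of the unit sphere $\cerc^n\subset\RM^{n+1}$, and $\lambda_1(g)$ is an
eigenvalue of least absolute value of the Dirac operator of a metric $g$.

\begin{theo}[Herzlich \cite{herzlich}]
Every Riemannian metric $g\geq b$ on $\cerc^n$ satisfies
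$|\lambda_1(g)|\leq\frac n2$, and equality forces $g=b$.
\end{theo}

On a circle of length $l$, $|\lambda_1|$ is $0$ or $\pi/l$ according to the
spin structure. This settles the case $n=1$, and we assume $n\geq2$ from now
on. Th.~Friedrich's inequality \cite{friedrich}, valid on any closed spin
manifold, reads
\begin{equation}\label{friedrich}
\lambda_1(g)^2\ \geq\ \frac{n}{4(n-1)}\,\min\Scal_g .
\end{equation}
As observed in \cite{herzlich}, it combines with Theorem 1 to give:

\begin{theo}[Llarull \cite{llarull}]
A metric $g\geq b$ on $\cerc^n$ other than $b$ has scalar curvature less than
$n(n-1)$ at some point.
\end{theo}

The earlier proofs of Theorem 1 are divided according to the dimension.
Herzlich uses an index when $n$ is even. When $n$ is odd he uses a spectral
flow, which he computes from the index theorem on $\cerc^n\times\cerc^1$ and a
Chern character. S. Goette \cite{goette}, who extends the theorem to a class of
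symmetric spaces, uses the Fredholm index for even $n$, a mod $2$ index on real
spinors for $n\equiv1$ mod $8$, and products with spheres in the remaining
dimensions. His equality case, due to M. Listing, needs the fact that a twisted
harmonic spinor is non-zero on a dense set. C. B\"ar \cite{baer} extends the
theorem to maps of non-zero degree from any closed spin manifold, by means of
the index theorem for even $n$ and the spectral flow formula of \cite{lsw} for
odd $n$. For Llarull's theorem, S.~Lockman and R. Zeidler \cite{lz} have removed
the distinction of parity with Clifford-linear family index theory.

Here we write several copies of the Dirac operator as one operator $D_g$ on
functions with values in the even Clifford algebra of $\RM^{n+1}$, and we study
the equation
\[ D_g\psi+t\,x\psi x^{-1}=0\qquad (x\in\cerc^n,\ t\geq0). \]
A non-zero solution gives $|\lambda_1(g)|\leq t$. An integration by parts shows
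that $t\leq\frac n2$, with equality only if $g=b$ and $\psi$ is a constant
scalar (section 3). The same fact controls the sign of one eigenvalue when $b$
is deformed into $g$, and the intermediate value theorem then provides a
solution (section 4). Besides the definition of the Dirac operator and basic
elliptic theory, the proof uses only the classical bound
$|\lambda_1(b)|\geq\frac n2$ for the round metric, a special case of
\eqref{friedrich}.

\medskip

{\flushleft\it Acknowledgement of sources}. The zero-order term in
\eqref{anti} below and its pointwise bound are, in other notation, those of
\cite{herzlich}. The idea of finding a kernel by hand at the model metric and
then deforming is used in \cite{goette}. Replacing spinors by a Clifford algebra
is a classical device \cite{lm}, also used in \cite{lz}. Operators similar to
ours are known as spectral localizers, after T. Loring and H.~Schulz-Baldes
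\cite{lsb}. The continuity argument of section 4 is the elementary principle
behind spectral flow \cite{aps}, although no formula for that invariant is
needed; for the continuous labelling of eigenvalues, compare N. Nowaczyk
\cite{nowaczyk}.

\section{Background material}

This section only puts the Dirac operator in a convenient form. Let
$\Cl_{n+1}$ be the complex Clifford algebra of $\RM^{n+1}$, with $v^2=-|v|^2$
for vectors. We give it the Hermitian product for which the monomials in an
orthonormal basis are orthonormal, so that multiplication by a unit vector on
either side is unitary. Let $E$ be its even part, and let $v_0,\dots,v_n$ be
the standard basis of $\RM^{n+1}$.

Left multiplication by the elements $v_iv_0$ ($1\leq i\leq n$) makes $E$ a
module over $\Cl_n$. Since $(v_jv_0)(v_kv_0)=v_jv_k$, the group
$\Spin(n)\subset\Spin(n+1)$ then acts by ordinary left multiplication. Like any
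$\Cl_n$-module, $E$ is a sum of irreducible ones, and each of these is the
spinor module up to the sign of Clifford multiplication \cite[\S I.5]{lm}.

An element $a$ of $\Spin(n+1)$ determines a point $x=av_0a^{-1}$ of $\cerc^n$
and a $b$-orthonormal frame $\varepsilon_i=av_ia^{-1}$ ($1\leq i\leq n$) at
$x$. Given a metric $g$, we follow J.-P. Bourguignon and P. Gauduchon \cite{bg}
and set $e_i=H\varepsilon_i$, where $H$ is the positive $b$-symmetric
endomorphism with $g(H\cdot,H\cdot)=b$. The frame $(e_i)$ is $g$-orthonormal,
so $\Spin(n+1)\to\cerc^n$ is also the spin structure of $g$. Hence
$\Spin(n+1)\times_{\Spin(n)}E$ is a sum of spinor bundles of $g$. If a section
is written locally as $[a,w]$, the Dirac operator of this bundle is given by
the usual formula \cite[\S\S II.4--5]{lm}
\[ w\ \longmapsto\ \sum_i v_iv_0\Big(\partial_{e_i}w
+\frac14\sum_{j,k}g(\nabla^g_{e_i}e_j,e_k)\,v_jv_k\,w\Big). \]

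Write $d\!\vol_g=\rho^2\,d\!\vol_b$ with $\rho>0$. The map
$[a,w]\mapsto\psi=\rho\,aw$ identifies the $L^2$-sections isometrically with
the space $L^2(\cerc^n,d\!\vol_b;E)$ of $E$-valued functions, which does not
depend on $g$. We denote its scalar product by $(\cdot,\cdot)$ and its norm by
$\|\cdot\|$. Differentiating $x=av_0a^{-1}$ and $\varepsilon_j=av_ja^{-1}$
along a tangent vector $X$ gives
\[ (\partial_Xa)\,a^{-1}=\frac12\,xX
+\frac14\sum_{j,k}b(\nabla^b_X\varepsilon_j,\varepsilon_k)\,
\varepsilon_j\varepsilon_k , \]
where tangent vectors are seen as elements of $\RM^{n+1}\subset\Cl_{n+1}$. The
Dirac operator therefore becomes
\begin{equation}\label{dirac}
D_g\psi=\sum_i\varepsilon_ix\,\Big(\partial_{e_i}\psi-\frac12\,xe_i\psi
+\omega_i\psi\Big),
\end{equation}
with
\[ \omega_i=\frac14\sum_{j,k}\Big(g(\nabla^g_{e_i}e_j,e_k)
-b(\nabla^b_{e_i}\varepsilon_j,\varepsilon_k)\Big)\varepsilon_j\varepsilon_k
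-\partial_{e_i}\log\rho . \]
Note that $\omega_i$ commutes with $x$, and vanishes on any open set where
$g=b$.

The operator $D_g$ is elliptic and self-adjoint, and its coefficients depend
smoothly on $g$. It is unitarily equivalent to a sum of copies of the Dirac
operator of $g$, some of them possibly with the opposite sign. Thus, for all
smooth $\psi$,
\begin{equation}\label{rayleigh}
\|D_g\psi\|\ \geq\ |\lambda_1(g)|\,\|\psi\| .
\end{equation}
For the round metric, \eqref{dirac} reduces to
\begin{equation}\label{round}
D_b\psi=\sum_i\varepsilon_ix\,\partial_{\varepsilon_i}\psi-\frac n2\,\psi .
\end{equation}

\section{The proof: estimate and rigidity}

The operator in parentheses in \eqref{dirac} commutes with left multiplication
by $x$, because $\partial_{e_i}x=e_i=\frac12[xe_i,x]$. The factor
$\varepsilon_ix$ anticommutes with $x$. By the Leibniz rule, every smooth map
$v:\cerc^n\to\RM^{n+1}$ then satisfies
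\begin{equation}\label{leibniz}
D_g(x\psi v)=-x\,(D_g\psi)\,v-\sum_i\varepsilon_i\,\psi\,\partial_{e_i}v .
\end{equation}
We use this twice. For the constant $v=v_0$, it says that the unitary map
$\psi\mapsto x\psi v_0$ anticommutes with $D_g$. Hence:

\medskip

\noindent{\bf (A)} {\sl The spectrum of $D_g$, counted with multiplicities, is
symmetric about $0$.}

\medskip

For $v=-x$, it says that the self-adjoint unitary involution
$J\psi=x\psi x^{-1}=-x\psi x$ satisfies
\begin{equation}\label{anti}
(D_gJ+JD_g)\,\psi=\sum_i\varepsilon_i\,\psi\,e_i .
\end{equation}
From this we shall deduce:

\medskip

\noindent{\bf (B)} {\sl Let $g\geq b$ and $t\in\RM$, and let $\psi\neq0$ solve
$D_g\psi+tJ\psi=0$. Then $t\leq\frac n2$. If $t=\frac n2$, then $g=b$ and
$\psi$ is a constant in $\CM\subset E$.}

\medskip

The solution $\psi$ is smooth by ellipticity. Since $D_g$ and $J$ are
self-adjoint,
\[ \big((D_gJ+JD_g)\psi,\psi\big)=2\operatorname{Re}\,(D_g\psi,J\psi)
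=-2t\,\|\psi\|^2 . \]
The right-hand side of \eqref{anti} does not depend on the orthonormal basis
$(\varepsilon_i)$, so at each point we may take one that diagonalizes $H$. Then
$e_i=\mu_i\varepsilon_i$, with $0<\mu_i\leq1$ because $g\geq b$. As
$|\varepsilon_i\psi-\psi\varepsilon_i|^2
=2|\psi|^2+2\langle\varepsilon_i\psi\varepsilon_i,\psi\rangle$, we obtain
\begin{equation}\label{identity}
(n-2t)\,\|\psi\|^2=\int_{\cerc^n}\sum_i\Big((1-\mu_i)\,|\psi|^2
+\frac{\mu_i}{2}\,|\varepsilon_i\psi-\psi\varepsilon_i|^2\Big)\,d\!\vol_b .
\end{equation}
Every term on the right is non-negative, so $t\leq\frac n2$.

Suppose that $t=\frac n2$. On the open set $U=\{\psi\neq0\}$, we then have
$g=b$, and $\psi$ commutes with every $\varepsilon_i$. An even monomial in
$x,\varepsilon_1,\dots,\varepsilon_n$ anticommutes with $\varepsilon_i$ if it
contains $\varepsilon_i$, and commutes with it otherwise. The only even monomial
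containing no $\varepsilon_i$ is $1$, so $\psi$ is scalar-valued, and
$J\psi=\psi$. By \eqref{round}, the equation on $U$ is now
$\sum_i(\partial_{\varepsilon_i}\psi)\,\varepsilon_ix=0$, that is, $d\psi=0$.
Thus $d|\psi|^2$ vanishes on $U$, and it also vanishes at the zeros of $\psi$.
Therefore $|\psi|$ is a non-zero constant and $U=\cerc^n$. This proves (B).

\section{The proof: existence of a solution}

Fix $g\geq b$. The metrics $g_s=(1-s)b+sg$ satisfy $g_s\geq b$ for
$0\leq s\leq1$. We consider the self-adjoint elliptic operators
\[ A(s,t)=D_{g_s}+tJ,\qquad (s,t)\in R=[0,1]\times[0,n]. \]
They form a norm-continuous family of operators from the Sobolev space
$W^{1,2}$ to $L^2$. Their spectra are discrete, and they are unbounded in both
directions by (A), since $J$ is bounded.

We need the following standard fact: {\sl the eigenvalues of $A$, repeated
according to multiplicity, can be labelled as continuous functions
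\[ \cdots\leq\nu_{-1}\leq\nu_0\leq\nu_1\leq\cdots \]
on $R$; on a connected subset of $R$, such a labelling is unique up to a shift
of the index.} Indeed, let $p\in R$ and let $c$ be a real number outside the
spectrum of $A(p)$. Near $p$, the operators $(A-c)^{-1}$ are compact,
self-adjoint and norm-continuous. The min-max principle, applied to them, shows
that the $j$-th eigenvalue of $A$ above $c$ and the $j$-th one below $c$ are
continuous for all $j\geq1$. This gives a labelling near $p$. Any other
continuous labelling is a shift of this one near $p$, since inequalities
$\nu_k<c<\nu_{k+1}$ at $p$ persist nearby. Uniqueness follows, and the local
labellings can be patched together because $R$ is simply connected.

\medskip

By \eqref{round}, the constant function $1$ is an eigenvector of $A(0,t)$ with
eigenvalue $t-\frac n2$. By (B), it spans the kernel of $A(0,\frac n2)$. We can
thus choose the labelling so that $\nu_{-1}<\nu_0=0<\nu_1$ at
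$(0,\frac n2)$. By continuity,
\begin{equation}\label{crossing}
\nu_0(0,t)=t-\frac n2\quad\text{and}\quad\nu_1(0,t)>0
\qquad\text{for $t$ near }\frac n2 .
\end{equation}
We now follow the sign of $\nu_0$ around $R$, in both directions from this
point.

\smallskip

{\sl On the part $t>\frac n2$ of $R$}, no eigenvalue vanishes, by (B). This set
is connected, so \eqref{crossing} shows that $\nu_0$ is positive on it. In
particular,
\begin{equation}\label{top}
\nu_0(1,n)>0 .
\end{equation}

{\sl On the segment $s=0$, $0\leq t<\frac n2$}, no eigenvalue vanishes either,
because $\|D_b\psi\|\geq\frac n2\|\psi\|$ and $J$ is unitary. So
\eqref{crossing} gives $\nu_0(0,0)<0<\nu_1(0,0)$.

\smallskip

{\sl On the side $t=0$}, the functions $(-\nu_{1-k})_{k\in\ZM}$ form a second
continuous labelling, by (A). At $(0,0)$ both labellings change sign between
$k=0$ and $k=1$, so they agree along the whole side. Hence $\nu_0=-\nu_1$
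there, and since $\nu_0\leq\nu_1$,
\begin{equation}\label{bottom}
\nu_0(1,0)\leq0 .
\end{equation}

By \eqref{top}, \eqref{bottom} and the intermediate value theorem,
$\nu_0(1,t)=0$ for some $t\geq0$. There is then a non-zero $\psi$ with
$D_g\psi=-tJ\psi$, so that $\|D_g\psi\|=t\,\|\psi\|$. From \eqref{rayleigh} and
(B) we conclude that
\[ |\lambda_1(g)|\ \leq\ t\ \leq\ \frac n2 . \]
If $|\lambda_1(g)|=\frac n2$, then $t=\frac n2$, and (B) gives $g=b$. Theorem 1
is proved. \qed

\section{Final comments}

No index theorem was needed because $g$ can be joined to the round metric, for
which the constant function $1$ is a solution. The identity \eqref{anti} has an
analogue for any map from a closed spin manifold to $\cerc^n$, but in general
there is no such deformation. The argument therefore does not recover B\"ar's
more general theorem \cite{baer}. It suggests the following problem about the
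other known extension of Theorem 1.

\begin{quest}
Can Goette's theorem \cite{goette}, which concerns symmetric spaces $G/K$ with
$\operatorname{rk}G-\operatorname{rk}K\leq1$, be proved by a single argument of
this kind, with a suitable replacement for the involution $J$?
\end{quest}

\end{document}
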